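\documentclass[11pt]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\ch}{\operatorname{ch}}

\title[Universal coefficients of node polynomials]{Signs and growth of the universal coefficients of node polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The logarithm of the generating series of nodal curves on a surface is a linear form in four Chern numbers, and its coefficients give four universal sequences. We prove Qviller's conjecture that in each sequence the ratio of consecutive terms converges, and we express the common limit $20.13\ldots$ through a critical value of a quasimodular form. The proof rests on a subtraction-free recursion for three of the sequences, which also determines their signs.
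\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Counting the nodal curves in a linear system is among the oldest problems of enumerative geometry. Let $S$ be a nonsingular projective surface over $\CC$ with canonical class $K$, and let $L$ be a line bundle on $S$. If $L$ is sufficiently ample with respect to $\delta$, the number of $\delta$-nodal curves in a general $\P^\delta\subset|L|$ is a universal polynomial $T_\delta(S,L)$ in $L^2$, $LK$, $K^2$ and $c_2(S)$, called the node polynomial. This was conjectured by G\"ottsche \cite{G98} and proved by Tzeng \cite{T12} and by Kool, Shende and Thomas \cite{KST11}. G\"ottsche also predicted the shape of the generating series. Put
$$\phi(q)=\sum_{n>0}n\sigma(n)q^n,\qquad \sigma(n)=\sum_{d\mid n}d,$$
so that $\phi$ is a derivative of the Eisenstein series of weight 2. The following is proved in \cite{T12}, using the case of K3 surfaces \cite{BL00}:

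\begin{theorem*}(G\"ottsche-Yau-Zaslow formula)
There are universal power series $B_1,B_2$ with constant term $1$ such that
\begin{equation}\label{gyz}
\sum_{\delta\ge0}T_\delta(S,L)\,\phi(q)^\delta=\frac{(\phi(q)/q)^{\chi(L)}\,B_1(q)^{K^2}B_2(q)^{LK}}{\big(\phi'(q)\prod_{k>0}(1-q^k)^{24}\big)^{\chi(\O_S)/2}}.
\end{equation}
\end{theorem*}

In particular there are numbers $D_n,E_n,F_n,G_n$, independent of $(S,L)$, such that
\begin{equation}\label{defg}
\log\sum_{\delta\ge0}T_\delta(S,L)\,t^\delta=\sum_{n>0}\frac{(-1)^{n-1}}{n}\big(D_nL^2+E_nLK+F_nK^2+G_nc_2(S)\big)t^n.
\end{equation}
Up to the factors $(-1)^{n-1}(n-1)!$, these are the linear forms that Kleiman and Piene \cite{KP99} found for $n\le8$. They also arise from Kazarian's residual polynomials \cite{K03}. The first values are
$$\begin{array}{c|rrrrrr}
n&1&2&3&4&5&6\\ \hline
D_n&3&42&690&12060&217728&4010328\\
E_n&2&39&788&15945&321882&6483876\\
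F_n&0&6&188&4807&113475&2567321\\
G_n&1&7&69&648&3516&-65988
\end{array}$$
Qviller \cite{Q14} extended the table and was led to the following:

\begin{conj*}(Qviller)
The four sequences $D_{n+1}/D_n$, $E_{n+1}/E_n$, $F_{n+1}/F_n$ and $G_{n+1}/G_n$ converge.
\end{conj*}

The data suggest a common limit near $20$. The main difficulty lies in $E_n$ and $F_n$, which involve $B_1$ and $B_2$. These series can be computed order by order \cite{G98}, and they can be written in terms of long-edge graphs \cite{BCK14,LO18}. Both descriptions pass through a formal logarithm and involve heavy cancellation. As far as we know, neither the signs nor the growth rates of $E_n$ and $F_n$ have been determined before.

Our starting point is the expression of $T_\delta$ through the Hilbert schemes of points $S^{[i]}$ and their tautological bundles $L^{[i]}$, proved in \cite{KST11}:

\begin{theorem*}(Kool-Shende-Thomas)
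Let $L$ be $\delta$-very ample and $2g-2=L^2+LK$. Then $T_\delta(S,L)$ is the coefficient of $w^\delta$ in
\begin{equation}\label{kst}
(1-z)^{2-2g}\sum_{i\ge0}z^i\int_{S^{[i]}\times\P^\delta}c_i\big(L^{[i]}\boxtimes\O(1)\big)\,\frac{c(TS^{[i]})\,c(T\P^\delta)}{c\big(L^{[i]}\boxtimes\O(1)\big)},
\end{equation}
expanded as a power series in $w=z/(1-z)^2$.
\end{theorem*}

\subsection{Main results}
Define $\mu_k\in\ZZ[\ell,\kappa][[u]]$ by $\mu_0=\ell$ and, for $k\ge0$,
\begin{equation}\label{rec}
\begin{split}
\mu_{k+1}={}&\sum_{a+b=k}\mu_a\mu_b+(2k+1)\kappa\,\mu_k\\
&+2\sum_{a,b\ge0}\binom{2a+2b+1}{2b}u^{a+b+1}\mu_{k+a+1}\,\mu_b.
\end{split}
\end{equation}
This determines the coefficient $[u^n]\mu_k$ by induction on $n$ and, for fixed $n$, on $k$. It is a homogeneous polynomial of degree $n+k+1$ with nonnegative coefficients. For $n>0$ write
$$[u^n]\mu_1=2\sum_{j\ge0}r_{n,j}\,\kappa^j\ell^{n+2-j}.$$
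Our first result computes three of the four sequences without any cancellation.

\begin{theorem}\label{main1}
For all $n>0$,
$$D_n=\binom{n+2}{2}r_{n,0},\qquad E_n=(n+1)\,r_{n,1},\qquad F_n=r_{n,2}.$$
\end{theorem}

For $n=1,2,3,4$ the recursion gives the triples $(r_{n,0},r_{n,1},r_{n,2})$
$$(1,1,0),\quad(7,13,6),\quad(69,197,188),\quad(804,3189,4807),$$
in agreement with the table.

Section \ref{sec:rec} contains the proof. As in \cite{EGL01,GS14}, we evaluate \eqref{kst} on toric surfaces by localization. A special choice of the equivariant lift of the line bundle removes all partitions with more than $N$ rows. The part of the remaining sum that contributes to $T_\delta$ turns out to be a Gaussian integral in $N$ variables, and \eqref{rec} is its critical point equation.

From Theorem \ref{main1} we deduce Qviller's conjecture, with the value of the limit and a rate of convergence. We will see that $\phi'$ has exactly one zero $q_0$ in the disc $|q|\le1/8$. Put $R=-\phi(q_0)$. Numerically,
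$$q_0\approx-0.10765,\qquad 1/R\approx20.138.$$

\begin{theorem}\label{main2}
\begin{enumerate}[(i)]
\item We have $D_n>0$ and $E_n>0$ for $n\ge1$, and $F_n>0$ for $n\ge2$. On the other hand, $G_n<0$ for all large $n$.
\item As $n\to\infty$,
$$D_n\sim\sqrt{\frac{R}{8\pi q_0^2\,\phi''(q_0)}}\;n^{-1/2}R^{-n},\qquad G_n\sim-\frac1{48}R^{-n},$$
while $\log E_n$ and $\log F_n$ are both $n\log(1/R)+O(\log n)$.
\item Each of the ratios $D_{n+1}/D_n$, $E_{n+1}/E_n$, $F_{n+1}/F_n$, $G_{n+1}/G_n$ equals
$$\frac1R+O\Big(\sqrt{\frac{\log n}{n}}\Big).$$
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:ratio}. We do not determine the exact powers of $n$ in the growth of $E_n$ and $F_n$. In Section \ref{sec:B} we apply Theorem \ref{main2} to $B_1$ and $B_2$. Both converge near the origin, and $B_1$ tends to zero at $q_0$, so it cannot be an eta quotient (Theorem \ref{thm:B}).

\section{Proof of Theorem \ref{main1}}\label{sec:rec}

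We begin with the contribution of a single torus fixed point to \eqref{kst}, and identify its leading part (Proposition \ref{gauss}). Sending one torus weight to zero then produces the recursion (Proposition \ref{limit}). Finally we assemble the fixed points of a toric surface.

Let $(\CC^*)^2$ act on $\CC^2$ with tangent weights $t_1,t_2$, and give the trivial line bundle the weight $\ell$. The fixed points of the Hilbert schemes of $\CC^2$ are indexed by partitions $\lambda$. A box $(i,j)\in\lambda$, in row $i$ and column $j$, with arm length $a$ and leg length $l$, contributes the weights
$$(a+1)t_1-lt_2,\qquad -at_1+(l+1)t_2$$
to the tangent space $\T_\lambda$, and the weight $\ell-(j-1)t_1-(i-1)t_2$ to the fiber $\V_\lambda$ of the tautological bundle \cite{N99}. Writing $e$ and $c$ for the equivariant Euler and total Chern classes, define
$$Z(t_1,t_2,\ell)=(1-z)^{\ell(1+t_1+t_2-\ell)/(t_1t_2)}\sum_\lambda z^{|\lambda|}\,\frac{e(\V_\lambda)}{e(\T_\lambda)}\,c(\T_\lambda-\V_\lambda).$$
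Expand $Z$ in $w=z/(1-z)^2$, and let $Z_{h,j}$ be the part of the coefficient of $w^j$ that is homogeneous of degree $h$ in $t_1,t_2,\ell$. It lies in $\Q(t_1,t_2)[\ell]$. Transposing partitions shows that it is symmetric in $t_1,t_2$.

Fix an integer $N\ge1$ and a real number $\theta>0$, and specialize
\begin{equation}\label{spec}
t_2=-\theta t_1,\qquad \ell=Nt_2.
\end{equation}
Then $e(\T_\lambda)\neq0$ for all $\lambda$, and $e(\V_\lambda)=0$ if $\lambda$ has more than $N$ rows. For the remaining $\lambda$ put
$$x_i(\lambda)=\lambda_i+(N-i)\theta,\qquad 1\le i\le N.$$
Call a polynomial in $x_1,\dots,x_N$ \emph{admissible} if it is symmetric and is unchanged by $x\mapsto-x$ and by simultaneous translations of the $x_i$. Let $\U_\lambda$ be the dual of $\V_\lambda$ twisted by the weight $t_1+t_2$, and let
$$\W_\lambda=\T_\lambda-\V_\lambda-\U_\lambda.$$

\begin{lemma}\label{char}
Under \eqref{spec} we have $c_k(\W_\lambda)=t_1^kP_k(x(\lambda))$, where $P_k$ is an admissible polynomial of degree at most $k$, depending only on $N$ and $\theta$. The homogeneous parts $P_k^{\rm top}$ of degree $k$ satisfy
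$$\sum_{k\ge0}v^kP_k^{\rm top}(x)=\prod_{i<j}\big(1-v^2(x_i-x_j)^2\big)^{-\theta}.$$
\end{lemma}
\begin{proof}
Put $q_1=e^{t_1}$, $q_2=e^{t_2}$ and $X=\sum_ie^{t_1x_i(\lambda)}=\sum_iq_1^{\lambda_i}q_2^{i-N}$. Let $X_0$ be the value of $X$ for the empty partition, and let $*$ denote the change of sign of all weights. The ideal $I_\lambda$ has equivariant Chern character
$$I=1-(1-q_1^{-1})(1-q_2^{-1})\sum_{(i,j)\in\lambda}q_1^{1-j}q_2^{1-i}=q_2^{-N}\big(1+(q_2-1)X^*\big).$$
Since $\T_\lambda=\chi(\O,\O)-\chi(I_\lambda,I_\lambda)$,
$$\ch\T_\lambda=\frac{1-II^*}{(1-q_1^{-1})(1-q_2^{-1})}=\frac{X-q_2X^*+(q_2-1)XX^*}{1-q_1^{-1}}.$$
This vanishes for $X=X_0$. Summing geometric series along the rows gives
$$\ch\U_\lambda=\frac{X-X_0}{1-q_1^{-1}},\qquad \ch\V_\lambda=\frac{q_2(X_0^*-X^*)}{1-q_1^{-1}}.$$
Therefore
$$\ch\W_\lambda=\frac{q_2-1}{1-q_1^{-1}}\,(XX^*-X_0X_0^*).$$
The first factor is $-\theta+O(t_1)$. So for $k>0$, the quantity $k!\,t_1^{-k}\ch_k\W_\lambda$ is an admissible polynomial, equal to $-\theta\sum_{i,j}(x_i-x_j)^k$ plus terms of degree less than $k$. Newton's formulas give the lemma.
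\end{proof}

Now put
$$M=\frac{1+t_1+t_2-\ell}{t_1}=\frac1{t_1}+1+(N-1)\theta$$
and
$$\pi(\lambda)=(1-z)^{NM}z^{|\lambda|}\,\frac{e(\V_\lambda)\,c(\U_\lambda)}{e(\T_\lambda)}.$$
Under \eqref{spec} we then have
\begin{equation}\label{Zpi}
Z=\sum_\lambda\pi(\lambda)\,c(\W_\lambda).
\end{equation}
With the notation $(b)_\lambda=\prod_{(i,j)\in\lambda}(b+j-1-\theta(i-1))$, the weights listed above give
$$\pi(\lambda)=(1-z)^{NM}z^{|\lambda|}\,\frac{(M)_\lambda}{\prod_{\square}(a+\theta l+1)}\cdot\frac{(N\theta)_\lambda}{\prod_{\square}(a+\theta l+\theta)}.$$
This is a $z$-measure with Jack parameter \cite{BO05}. The last factor is the value at $(1,\dots,1)$ of the monic Jack polynomial in $N$ variables with parameter $\alpha=1/\theta$. The factor before it is the coefficient of that polynomial in $\prod_i(1-y_i)^{-M}$. Both facts follow from the specialization and Cauchy formulas in \cite[VI.10]{M95}. Let $\J_\lambda(s)$ be the Jack polynomial in $e^{s_1},\dots,e^{s_N}$, normalized by $\J_\lambda(0)=1$. We obtain
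\begin{equation}\label{binom}
\sum_\lambda\pi(\lambda)\,\J_\lambda(s)=\prod_{i=1}^N\Big(\frac{1-z}{1-ze^{s_i}}\Big)^M.
\end{equation}

We extract moments from \eqref{binom} with differential operators, as is done for Schur functions in \cite{BG15}. Let $\langle\,\cdot\,\rangle$ be the expectation for the probability measure on $\mathbb R^N$ with density proportional to
$$e^{-|x|^2/2}\prod_{i<j}|x_i-x_j|^{2\theta}.$$

\begin{lemma}\label{moments}
Let $P$ be admissible of degree at most $k$, with degree $k$ part $P^{\rm top}$. Then $\sum_\lambda\pi(\lambda)P(x(\lambda))$ is a polynomial in $M$ and $w$, of degree at most $k/2$ in each. If $k=2h$, the coefficient of $M^h$ is $w^h\langle P^{\rm top}\rangle$.
\end{lemma}
\begin{proof}
Let $\tau_{ij}$ exchange $s_i$ and $s_j$. The Cherednik operators
$$\xi_i=\frac{\partial}{\partial s_i}+\theta\sum_{j<i}\frac{1-\tau_{ij}}{1-e^{s_j-s_i}}+\theta\sum_{j>i}\frac{1-\tau_{ij}}{e^{s_i-s_j}-1}+(N-i)\theta$$
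act on power series in $s$. They commute, and $P(\xi)\J_\lambda=P(x(\lambda))\J_\lambda$ for symmetric $P$ (see \cite{BF98}). Up to terms that do not lower the degree in $s$, $\xi_i$ is the Dunkl operator
$$\nabla_i=\frac{\partial}{\partial s_i}+\theta\sum_{j\ne i}\frac{1-\tau_{ij}}{s_i-s_j}.$$
On symmetric power series $f$, the functional $\Lambda(f)=(P(\xi)f)(0)$ has the following properties.
\begin{enumerate}[(a)]
\item It depends only on the terms of $f$ of degree at most $k$. If $f$ is homogeneous of degree $k$, then $\Lambda(f)=P^{\rm top}(\nabla)f$.
\item It is unchanged when $f$ is multiplied by $e^{b\sum s_i}$. Indeed, conjugation by this function adds $b$ to each $\xi_i$.
\item It is unchanged when $f(s)$ is replaced by $f(-s)$.
\end{enumerate}
By (a), it suffices to check (c) for $f=\J_\lambda$. We have $\J_\lambda(-s)=e^{-\lambda_1\sum s_i}\J_{\bar\lambda}(s)$ with $\bar\lambda_i=\lambda_1-\lambda_{N+1-i}$. Since $x_i(\bar\lambda)+x_{N+1-i}(\lambda)$ is independent of $i$, the claim follows from (b) and admissibility.

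Put $p=z/(1-z)$, so that $w=p(1+p)$, and set
$$\gamma(p,s)=-\log(1+p-pe^s)-ps=\tfrac12ws^2+O(s^3).$$
The coefficient of $s^r$ in $\gamma$ is a polynomial in $p$ of degree at most $r$, and $\gamma(-1-p,-s)=\gamma(p,s)$. By \eqref{binom} and (b),
$$\sum_\lambda\pi(\lambda)P(x(\lambda))=\Lambda\Big(\exp\Big(M\sum_i\gamma(p,s_i)\Big)\Big).$$
By (a), this is a polynomial of degree at most $k/2$ in $M$ and at most $k$ in $p$. By (c), it is invariant under $p\mapsto-1-p$, so it is a polynomial in $w$ of degree at most $k/2$. For $k=2h$, the coefficient of $M^h$ is $P^{\rm top}(\nabla)(w|s|^2/2)^h/h!$. It remains to apply Dunkl's identity \cite{D91}, which says that
\begin{equation}\label{dunkl}
\big(Q(\nabla)\,e^{|s|^2/2}\big)(0)=\langle Q\rangle
\end{equation}
for every polynomial $Q$.
\end{proof}

\begin{prop}\label{gauss}
We have $Z_{h,j}=0$ for $h<j$. Under \eqref{spec}, the series $A(t_1,t_2,\ell)=\sum_{h\ge0}Z_{h,h}\,t^h$ is given by
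\begin{equation}\label{A}
A=\Big\langle\prod_{i<j}\big(1-t\,t_1(x_i-x_j)^2\big)^{-\theta}\Big\rangle,
\end{equation}
where the expectation is taken coefficientwise in $t$.
\end{prop}
\begin{proof}
Assume \eqref{spec}, so that the homogeneous degree is the exponent of $t_1$. By Lemmas \ref{char} and \ref{moments}, the contribution of $c_k(\W_\lambda)$ to \eqref{Zpi} is a linear combination of the $t_1^kM^iw^j$ with $i,j\le k/2$. Every exponent of $t_1$ in such a term is at least $k-i$. We have $k-i\ge j$, with equality only if $i=j=k/2$. Hence $Z_{h,j}=0$ for $h<j$, and $Z_{h,h}=t_1^h\langle P_{2h}^{\rm top}\rangle$, which gives \eqref{A}. As $N$ and $\theta$ vary, the specializations \eqref{spec} are Zariski dense, so the vanishing holds identically.
\end{proof}

\begin{remark}
For $\theta=1$ the right side of \eqref{A} is the perturbation series of Hoppe's matrix model, studied in \cite{KKN99}. We will not need the solution of that model.
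\end{remark}

Define $\Phi_n\in\Q(t_1,t_2)[\ell]$ by
$$t_1t_2\log A(t_1,t_2,\ell)=\sum_{n>0}\Phi_n(t_1,t_2,\ell)\,t^n.$$
It is homogeneous of degree $n+2$ and symmetric in $t_1,t_2$.

\begin{prop}\label{limit}
Each $\Phi_n$ is a polynomial, and
$$(-1)^{n-1}n\,\Phi_n(0,-\kappa,\ell)=\sum_{j}r_{n,j}\,\kappa^j\ell^{n+2-j}.$$
\end{prop}
\begin{proof}
Take $t_2=1$, $t_1=-1/\theta$, $\ell=N$, and put $u=-t$. Rescaling $x$ by $\sqrt\theta$ in \eqref{A} gives
$$A=\frac{\int e^{\theta(\Psi-\mathcal H)}\,dx}{\int e^{-\theta\mathcal H}\,dx},$$
where the integrals are over the chamber $x_1>\dots>x_N$ and
$$\mathcal H=\tfrac12\sum_ix_i^2-2\sum_{i<j}\log(x_i-x_j),\qquad \Psi=-\sum_{i<j}\log\big(1-u(x_i-x_j)^2\big).$$
The function $\mathcal H$ is proper on the chamber and has positive definite Hessian. So it has a unique critical point $x^0$, its minimum. This deforms to a unique critical point $x(u)$ of $\Psi-\mathcal H$, analytic for small $u$. Put $C(u)=(\Psi-\mathcal H)(x(u))+\mathcal H(x^0)$. We claim that, coefficientwise in $u$,
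\begin{equation}\label{laplace}
\lim_{\theta\to\infty}\theta^{-1}\log A=C(u).
\end{equation}
Indeed, each coefficient of $A$ grows at most polynomially in $\theta$. Restricting both integrals to a small neighborhood of $x^0$ changes each coefficient of $A$, and hence of $\log A$, by an exponentially small amount. On this neighborhood $\Psi$ is analytic in $u$, and the saddle point method applies uniformly for $u$ in a small complex disc. This gives uniform convergence to $C(u)$ on the disc, and so convergence of the Taylor coefficients.

By \eqref{dunkl}, the expectation of a fixed polynomial is a polynomial in $\theta$. Thus \eqref{A} shows that $\Phi_n(t_1,t_2,Nt_2)$ is a Laurent polynomial in $t_1,t_2$. By \eqref{laplace} it has no pole along $t_1=0$. This holds for every $N$, so interpolation in $\ell$ gives $\Phi_n\in\Q[t_1,t_2^{\pm1},\ell]$. By symmetry, $\Phi_n$ is a polynomial. Now \eqref{laplace} reads
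\begin{equation}\label{CPhi}
C(u)=\sum_{n>0}(-1)^{n-1}\Phi_n(0,1,N)\,u^n.
\end{equation}

The point $x=x(u)$ satisfies
\begin{equation}\label{crit}
x_i=\sum_{j\ne i}\frac{2}{x_i-x_j}+2\sum_{r>0}u^r\sum_j(x_i-x_j)^{2r-1}.
\end{equation}
By uniqueness $x_i=-x_{N+1-i}$, so the odd power sums of the $x_i$ vanish. Put $m_k=\sum_ix_i^{2k}$. Multiply \eqref{crit} by $x_i^{2k+1}$ and sum over $i$. The left side becomes $m_{k+1}$, and the first term on the right becomes
$$\sum_{i\ne j}\frac{x_i^{2k+1}-x_j^{2k+1}}{x_i-x_j}=\sum_{a+b=k}m_am_b-(2k+1)m_k.$$
The second becomes $2\sum_{r>b\ge0}\binom{2r-1}{2b}u^rm_{k+r-b}\,m_b$. So the $m_k$ solve \eqref{rec} with $\ell=N$ and $\kappa=-1$, and they are the corresponding values of the $\mu_k$.

Finally, $x(u)$ is a critical point and $\Psi$ depends only on the products $u(x_i-x_j)^2$. Therefore, at $x=x(u)$,
$$uC'(u)=u\frac{\partial\Psi}{\partial u}=\frac12\sum_ix_i\frac{\partial\Psi}{\partial x_i}=\frac12\sum_ix_i\frac{\partial\mathcal H}{\partial x_i}=\frac{m_1-N(N-1)}{2}.$$
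Together with \eqref{CPhi}, this proves the formula at $(\kappa,\ell)=(-1,N)$ for every $N\ge1$. Both sides are homogeneous polynomials of degree $n+2$, so they agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $n$. Let $S$ be toric, and let $L$ be an equivariant line bundle that is $\delta$-very ample for all $\delta\le n$. At a fixed point $p\in S$, let $t_{1,p},t_{2,p}$ be the tangent weights and $\ell_p$ the weight of $L$. Let $H$ be a variable, and write $L^{[i]}(H)$ for the twist of $L^{[i]}$ by a formal line bundle of class $H$. Put
$$Y=(1-z)^{2-2g}\sum_{i\ge0}z^i\int_{S^{[i]}}c_i\big(L^{[i]}(H)\big)\,c\big(TS^{[i]}-L^{[i]}(H)\big).$$
Since $\int_S(L+H)(1-K-L-H)=2-2g$, the localization formula shows that $Y$ is the non-equivariant limit of
$$\prod_pZ(t_{1,p},t_{2,p},\ell_p+H).$$
By Proposition \ref{gauss}, only monomials $H^hw^j$ with $h\ge j$ occur in $Y$. So for $\delta\le n$, formula \eqref{kst} gives
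$$T_\delta(S,L)=[H^\delta w^\delta]\,(1+H)^{\delta+1}Y=[H^\delta w^\delta]\,Y.$$
By the same proposition, $T_\delta(S,L)H^\delta$ is the non-equivariant limit of the coefficient of $t^\delta$ in
$$\prod_pA(t_{1,p},t_{2,p},\ell_p+H)=\exp\Big(\sum_{m>0}t^m\sum_p\frac{\Phi_m(t_{1,p},t_{2,p},\ell_p+H)}{t_{1,p}\,t_{2,p}}\Big).$$
As $\Phi_m$ is a polynomial symmetric in $t_1,t_2$, the inner sum is an equivariant integral over $S$. Take the limit and put $H=1$. We find that the coefficient of $t^n$ in \eqref{defg} is $\int_S\Phi_n(t_1,t_2,1+L)$, where now $t_1+t_2=-K$ and $t_1t_2=c_2(S)$.

The difference $\Phi_n(t_1,t_2,\ell)-\Phi_n(0,t_1+t_2,\ell)$ is divisible by $t_1t_2$, so it contributes a universal multiple of $c_2(S)$. By Proposition \ref{limit}, the remaining contribution is $(-1)^{n-1}/n$ times
$$\sum_jr_{n,j}\int_SK^j(1+L)^{n+2-j}=\binom{n+2}2r_{n,0}L^2+(n+1)r_{n,1}LK+r_{n,2}K^2.$$
The vectors $(L^2,LK,K^2,c_2(S))$ of sufficiently ample line bundles on $\P^2$ and $\P^1\times\P^1$ span $\Q^4$. We may therefore compare coefficients with \eqref{defg}.
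\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:ratio}

The recursion shows that $D_n$, $E_n$ and $F_n$ have the same exponential growth (Lemma \ref{compare}). The rate is read off from the explicit factors of \eqref{gyz} (Proposition \ref{DG}). A ratio limit lemma then turns the growth rate into convergence of the ratios.

Throughout this section $\ell=1$. For series in $u$ and $\kappa$ we write $f\preceq g$ if $g-f$ has nonnegative coefficients.

\begin{lemma}\label{compare}
For $n\ge1$ and $j\ge0$ we have
$$0<r_{n,0}\le r_{n,1},\qquad r_{n,j}\le\binom{n+1}{j}(2n+1)^j\,r_{n,0}.$$
Moreover $r_{2,2}>0$, and $r_{n,2}\ge6\,r_{n-2,0}$ for $n\ge3$.
\end{lemma}
\begin{proof}
Let $\mu_k^0$ be the value of $\mu_k$ at $\kappa=0$. The case $k=0$ of \eqref{rec} gives
\begin{equation}\label{lower}
\mu_1\succeq1+\kappa+2u\mu_1+6u^2\mu_1^2.
\end{equation}
In particular $r_{n,0}>0$.

Next, $\mu_k\succeq(1+\kappa)\mu_k^0$ for all $k\ge1$, by the induction that defines the $\mu_k$. Indeed, for $k=0$ the first two terms of \eqref{rec} add up to $1+\kappa$, and every other term of the recursion has a factor $\mu_a$ with $a\ge1$. This gives $r_{n,1}\ge r_{n,0}$. Inserting it in \eqref{lower} and using $\mu_1^0\succeq1$, we get $\mu_1\succeq6u^2(1+\kappa)^2\mu_1^0$. This gives the lower bounds for $r_{n,2}$.

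For the upper bound fix $n$ and put $\eta=1+(2n+1)\kappa$. We show by the same induction that
$$[u^i]\mu_k\preceq\eta^{\,i+k}\,[u^i]\mu_k^0\qquad\text{for } i+k\le n+1.$$
This is clear for $k=0$. Consider the coefficient of $u^i$ in \eqref{rec}, where $i+k\le n$. Since $\mu_0=1$ and $k\le n$, the first two terms together are bounded by $\eta\sum_{a+b=k}\mu_a\mu_b$. By induction, their coefficient of $u^i$ is bounded by $\eta^{i+k+1}$ times its value at $\kappa=0$. For a term of the last sum, the induction hypothesis gives the exponent
$$(i-a-b-1)+(k+a+1)+b=i+k.$$
This proves the claim. Now take $i=n$ and $k=1$, and extract the coefficient of $\kappa^j$.
\end{proof}

\begin{lemma}\label{zero}
The function $\phi'$ has exactly one zero $q_0$ in $|q|\le1/8$. It is real and negative, and $\phi''(q_0)>0$.
\end{lemma}
\begin{proof}
We have
\begin{align*}
\phi'(q)&=1+12q+36q^2+112q^3+150q^4+432q^5+\cdots,\\
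\phi''(q)&=12+72q+336q^2+600q^3+2160q^4+\cdots.
\end{align*}
We bound the terms not displayed by using $\sigma(n)\le n^2$. For $q=e^{i\vartheta}/8$, the first three terms of $\phi''$ have real part
$$\tfrac{27}{4}+9\cos\vartheta+\tfrac{21}{2}\cos^2\vartheta>4.$$
The absolute values of the other terms add up to less than $3$. So $\operatorname{Re}\phi''>0$ on the disc, and integration along segments shows that $\phi'$ is injective there. At $q=-1/8$ the first four terms of $\phi'$ add up to $-5/32$, and the absolute values of the others to less than $0.07$. Hence $\phi'(-1/8)<0<\phi'(0)$.
\end{proof}

\begin{prop}\label{DG}
As $n\to\infty$,
\begin{align*}
D_n&=\sqrt{\frac{R}{8\pi q_0^2\,\phi''(q_0)}}\;n^{-1/2}R^{-n}\big(1+O(n^{-1})\big),\\
G_n&=-\frac1{48}R^{-n}\big(1+O(n^{-1/2})\big).
\end{align*}
\end{prop}
\begin{proof}
Put $\psi(y)=-\phi(-y)$ and $y_0=-q_0$, and let $y(u)=u+\cdots$ be the inverse series of $\psi$. In \eqref{gyz} and \eqref{defg} take $q=-y(u)$ and $t=-u$. The Riemann-Roch and Noether formulas give
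\begin{align}
\sum_{n>0}\frac{D_n}{n}u^n&=\frac12\log\frac{y}{u},\label{Dser}\\
\sum_{n>0}\frac{G_n}{n}u^n&=\frac1{12}\log\frac yu+\frac1{24}\log\psi'(y)+\sum_{k>0}\log\big(1-(-y)^k\big).\label{Gser}
\end{align}
Theorem \ref{main1} and Lemma \ref{compare} show that $D_n>0$. So $y(u)$ has positive coefficients, by \eqref{Dser}. Since $\psi'>0$ on $[0,y_0)$ and $\psi(y_0)=R$, the series $y(u)$ continues analytically along $[0,R)$. It is singular at $R$, because $\psi'(y_0)=0$. By Pringsheim's theorem its radius of convergence is $R$. By positivity it converges on the closed disc $|u|\le R$, and there $|y(u)|\le y_0<1/8$.

If $|u|\le R$ and $u\ne R$, then $y(u)\neq y_0$, so $\psi'(y(u))\ne0$ by Lemma \ref{zero}. Hence $y$ extends analytically to a neighborhood of $u$. So do the right sides of \eqref{Dser} and \eqref{Gser}, as $y(u)/u$ does not vanish on the closed disc.

Near $u=R$, the function $y$ is analytic in $\zeta=\sqrt{1-u/R}$, with
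$$y=y_0-\sqrt{2R/\phi''(q_0)}\;\zeta+O(\zeta^2).$$
Thus \eqref{Dser} is analytic in $\zeta$, with linear term $-(2y_0)^{-1}\sqrt{2R/\phi''(q_0)}\,\zeta$. Since $\psi'(y)$ has a simple zero at $\zeta=0$, the series \eqref{Gser} is $\frac1{48}\log(1-u/R)$ plus an analytic function of $\zeta$. Singularity analysis \cite[Chapter VI]{FS09} gives both estimates.
\end{proof}

The next lemma follows the pattern of Kesten's ratio limit theorem for self-avoiding walks \cite{K63}: a one-sided bound on the increments of the ratios, together with the growth rate, forces the ratios to converge.

\begin{lemma}\label{ratio}
Let $b_i\ge0$ and $f_n=\sum_i\binom ni2^{n-i}b_i$. Suppose that $f_n>0$ for large $n$ and that $\log f_n=n\log(1/R)+O(\log n)$. Then
$$f_{n+1}/f_n=1/R+O\big(\sqrt{(\log n)/n}\big).$$
\end{lemma}
\begin{proof}
Put $\rho_n=2f_{n-1}/f_n$. Let $X$ be the random variable that takes the value $n-i$ with probability $\binom ni2^{n-i}b_i/f_n$. Then
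$$\rho_n=\frac{\mathbb E[X]}{n},\qquad \rho_n\rho_{n-1}=\frac{\mathbb E[X(X-1)]}{n(n-1)}.$$
The inequality $\mathbb E[X^2]\ge\mathbb E[X]^2$ gives $(n-1)\rho_{n-1}\ge n\rho_n-1$. Hence
\begin{equation}\label{step}
\rho_n\le\rho_{n-1}+1/n.
\end{equation}
Let $m=\lceil\sqrt{n\log n}\,\rceil$. The geometric mean of $\rho_{n+1},\dots,\rho_{n+m}$ is
$$2(f_n/f_{n+m})^{1/m}=2R+O\big((\log n)/m\big),$$
and by \eqref{step} it is at most $\rho_n+m/n$. The geometric mean of $\rho_{n-m+1},\dots,\rho_n$ satisfies the same estimate, and by \eqref{step} it is at least $\rho_n-m/(n-m)$. Therefore $\rho_n=2R+O(\sqrt{(\log n)/n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The signs of $D_n,E_n,F_n$ follow from Theorem \ref{main1} and Lemma \ref{compare}. The remaining assertions about $D_n$ and $G_n$ follow from Proposition \ref{DG}. That proposition and Lemma \ref{compare} also give
\begin{equation}\label{growth}
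\log r_{n,j}=n\log(1/R)+O(\log n),\qquad j=0,1,2,
\end{equation}
which completes (i) and (ii).

It remains to prove (iii) for $E_n$ and $F_n$. The term $a=b=0$ of the last sum in \eqref{rec} is $2u\mu_{k+1}$. Move it to the left side, and substitute
$$\mu_k=(1-2u)^{-k}\nu_k,\qquad v=\frac{u}{1-2u}.$$
The result is $\nu_0=1$ and
\begin{align*}
\nu_{k+1}={}&\sum_{a+b=k}\nu_a\nu_b+(2k+1)\kappa\,\nu_k\\
&+2\sum_{a+b>0}\binom{2a+2b+1}{2b}v^{a+b+1}\nu_{k+a+1}\,\nu_b.
\end{align*}
So $\nu_1$ is a power series in $v$ and $\kappa$ with nonnegative coefficients. Expanding $\mu_1=\nu_1/(1-2u)$ in $u$ gives
$$2r_{n,j}=\sum_i\binom ni2^{n-i}\,[v^i\kappa^j]\nu_1.$$
By \eqref{growth}, Lemma \ref{ratio} applies to $f_n=2r_{n,j}$ for $j=1,2$. Since $E_n=(n+1)r_{n,1}$ and $F_n=r_{n,2}$, this proves (iii).
\end{proof}

\section{Convergence of the series $B_1$ and $B_2$}\label{sec:B}

Formula \eqref{gyz} defines $B_1$ and $B_2$ only as formal series. Let $y(u)$ be as in the proof of Proposition \ref{DG}, and put
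$$\Omega=\{-y(u):|u|<R\}.$$
This is a domain containing the interval $(q_0,0]$, and $\phi$ maps it biholomorphically onto the open disc of radius $R$.

\begin{theorem}\label{thm:B}
The series $B_1$ and $B_2$ converge near $q=0$ and extend to nowhere vanishing holomorphic functions on $\Omega$. As $q$ decreases to $q_0$, $B_1(q)$ tends to $0$. Consequently, the exponents in the product expansion $B_1=\prod_{n>0}(1-q^n)^{\beta_n}$ satisfy
$$\limsup_{n\to\infty}|\beta_n|^{1/n}\ge1/|q_0|>8.$$
\end{theorem}
\begin{proof}
Compare the coefficients of $K^2$ and $LK$ in \eqref{gyz} and \eqref{defg}. With $u=-\phi(q)$ we get
$$\log B_1=-\sum_{n>0}\frac{F_n-G_n}{n}\,u^n,\qquad \log B_2=-\sum_{n>0}\frac{D_n+E_n}{n}\,u^n.$$
By Theorem \ref{main2}, both series converge for $|u|<R$, which proves the first assertion. The same theorem gives $F_n-G_n\ge R^{-n}/50$ for large $n$. Hence $\log B_1\to-\infty$ as $u$ increases to $R$, that is, as $q$ decreases to $q_0$.

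Suppose that the upper limit were less than $1/|q_0|$. Then $\sum_n\beta_n\log(1-q^n)$ would be holomorphic on a disc containing $[q_0,0]$. It would agree with $\log B_1$ on $(q_0,0]$, where $\log B_1$ is unbounded. This is a contradiction.
\end{proof}

\end{document}
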